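\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{informal}[theorem]{Informal Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\obj}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Mak}{\mathrm{Mak}}
\newcommand{\Fair}{\mathrm{Fair}}

\begin{document}
\title{Bayesian Truthful Mechanisms from Bi-criterion\\ Approximation Algorithms via Regret Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reduction of Daskalakis and Weinberg from Bayesian mechanism design to bi-criterion algorithm design. The reduction turns an $(\alpha,\beta)$-approximation algorithm for an objective plus virtual welfare into a polynomial-time, $\epsilon$-BIC, ex-post individually rational mechanism. Up to an additive $\epsilon$, the mechanism is within a factor $\alpha/\beta$ of the best BIC mechanism. The original proof runs one ellipsoid algorithm inside another on a sampled copy of the prior. Ours uses no linear program, no separation oracle and no concentration inequality. The mechanism keeps a counter for each possible lie, updates the counters on simulated bidders for a random number of steps, and serves the real bidders with one more call to the algorithm. The analysis consists of a cycle decomposition and one sum of squares. We also derive the known mechanisms for makespan and max-min fairness.
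\end{abstract}

\section{Introduction}\label{sec:intro}

In scheduling on unrelated machines, $m$ jobs are distributed among $k$ machines, job $j$ occupies machine $i$ for time $p_{ij}$, and a schedule is judged by its largest load, the \emph{makespan}. A $2$-approximate schedule can be found in polynomial time~\cite{LST}. Nisan and Ronen~\cite{NR} asked what remains possible when each machine alone knows its processing times and misreports them whenever that pays. For times drawn from a known prior, Daskalakis and Weinberg~\cite{DW} showed that the best truthful mechanism can also be $2$-approximated in polynomial time.

They deduced this from their main theorem~\cite[Theorem~4]{DW}, a reduction from mechanism design to algorithm design for arbitrary objectives and feasibility constraints. Its proof rests on a bi-criterion extension of the equivalence of separation and optimization~\cite{GLS}. This raises a question about the proof:

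\begin{quote}
\emph{Can the reduction be established directly, without optimizing over a polytope of mechanisms?}
\end{quote}

\noindent We show that it can, with no loss in the statement (see Theorem~\ref{thm:main}).

\begin{informal}[\cite{DW}]\label{inf:main}
Black-box access to an $(\alpha,\beta)$-approximation algorithm for an objective plus virtual welfare yields a polynomial-time $\frac{\alpha}{\beta}$-approximately optimal Bayesian mechanism for that objective.
\end{informal}

\noindent Our contribution is the proof. The mechanism is given in Figures~\ref{fig:one} and~\ref{fig:two}, and its complete analysis, in Appendices~\ref{app:one} and~\ref{app:two}, cites no outside result. The applications then follow as they do in~\cite{DW} (see Theorem~\ref{thm:sched}).

\begin{informal}[\cite{DW}]
There are polynomial-time Bayesian mechanisms that approximate the best truthful mechanism within a factor $2$ for makespan, and within a factor $\min\{m-k+1,\tilde O(\sqrt k)\}$ for max-min fairness.
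\end{informal}

\subsection{Black-Box Reductions in Mechanism Design}

For welfare, any approximation algorithm can be converted into a Bayesian mechanism of essentially the same quality~\cite{HL,HKM,BH}. For makespan no such conversion exists~\cite{CIL}. Cai, Daskalakis and Weinberg~\cite{CDW13b} got around this by asking the algorithm to optimize the objective plus a virtual welfare term. That sum can be hard to approximate within any factor, so~\cite{DW} lets the algorithm rescale the objective term by $\beta$ before it is compared with $\alpha$ times the optimum.

The proof in~\cite{DW} has five stages.
\begin{enumerate}
\item Mechanisms are encoded as vectors of interim values and prices, and a linear program is written over these vectors.
\item The prior is replaced by a sample that approximates it for all mechanisms at once.
\item The program is solved by the ellipsoid algorithm with a ``weird'' separation oracle, which itself runs the ellipsoid algorithm.
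\item The solution is decomposed into outputs of the given algorithm.
\item The prices are converted to ex-post individually rational ones.
\end{enumerate}
The sampling bound, the precision bounds and the price conversion are imported from~\cite{CDW12b,CDW13,CDW13b,DW12}.

\subsubsection{A reduction by counting regrets}

We replace these stages by two steps. The first satisfies the incentive constraints \emph{on average}, for any given weights on them. View a lie as an arc from the true type to the reported type, and split the weights into cycles and an acyclic remainder. Prices cancel around cycles, and what is left is a virtual welfare that the algorithm can handle. The lies in the acyclic remainder are deterred by paying bonuses in topological order.

The second step chooses the weights. Each lie is weighted by the total gain it has produced so far in a simulation. If one of these totals grows too large, the simulation freezes and a constant outcome is used instead. Approximate truthfulness then holds by construction, and a sum of squares bounds the objective. The simulation is part of the mechanism's own randomness. Since bidders are risk-neutral, one sample per step is enough and only expectations have to be computed.

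\subsection{Related Work}

\paragraph{Iterative Reductions.} The closest earlier work is that of Bhalgat, Gollapudi and Munagala~\cite{BGM}. They replace the ellipsoid algorithm by multiplicative weights for revenue maximization, allow approximate oracles, and output a uniformly random round, as we do. Their weights sit on the equations that tie interim variables to ex-post ones. Each round solves a linear program containing the incentive constraints and a target for the optimum, and estimates interim quantities from a batch of samples. Their running time is polynomial in the inverse of the smallest type probability, which can be exponential in the input size, so their result does not give Theorem~\ref{thm:main}. Zhang et al.~\cite{Zhang} apply no-regret learning to the Lagrangian of the incentive constraints in extensive-form games.

\paragraph{Sources of Our Techniques.} That prices cancel around cycles of types goes back to Rochet~\cite{Rochet}. Reading multipliers on incentive constraints as a flow, and deriving virtual types from it, is the framework of Cai, Devanur and Weinberg~\cite{CDevW}. Weighting by positive parts of cumulative gains is the regret matching of Hart and Mas-Colell~\cite{HM}, which builds on Blackwell~\cite{Blackwell}. Adding the objective to the quadratic potential is the drift-plus-penalty method~\cite{Neely10}, which Neely has also applied to equilibrium constraints~\cite{Neely13}. Stopping at a random time is a standard online-to-batch conversion~\cite{HW}, and mechanisms that sample the prior internally appear in~\cite{HKM,DHKN}. What we add is the combination of these ideas, together with the topological bonuses and the freezing rule. These two devices make the number of calls independent of $\alpha$ and $\beta$.

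\paragraph{Makespan and Exact Truthfulness.} Our benchmark, like that of~\cite{DW}, is the best truthful mechanism. Its distance from the best schedule is a separate question; see~\cite{CKK} for prior-free mechanisms and~\cite{Mualem} for Bayesian ones. Our mechanisms, again like those of~\cite{DW}, are $\epsilon$-BIC. For revenue, exact BIC is obtained in~\cite{COVZ}.

\section{Preliminaries}\label{sec:prelims}

We work in the model of~\cite{DW}.

\paragraph{Mechanism Design Setting.} There are $k$ bidders and a set $\F$ of feasible outcomes. A \emph{type} is a real function on $\F$. Bidder $i$ draws a type from a finite set $T_i$ according to a known distribution $\D_i$, independently of the others, and $\D=\times_i\D_i$. We treat the sets $T_i$ as disjoint. Types in $T_i$ take values in $[-1,1]$, which covers both the range $[0,1]$ of~\cite{DW} and machines that bear costs. Utility is value minus price, prices may be negative, and bidders are risk-neutral. A function evaluated at a random outcome stands for its expectation.

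\paragraph{Mechanisms.} A mechanism $M$ maps a reported profile $\vec s$ to a random outcome $A(\vec s)$ and random prices. It is \emph{feasible} if the outcome always lies in $\F$. For $t,t'\in T_i$, let $U_M(t,t')$ be the expected utility of bidder $i$ with type $t$ and report $t'$ when the others are truthful. A \emph{lie} is an ordered pair $(t,t')$ of distinct types of one bidder. The \emph{regret vector} $r(M)$ has one coordinate for each lie:
\[
r_{t,t'}(M)=U_M(t,t')-U_M(t,t).
\]
The mechanism is \emph{Bayesian incentive compatible} (BIC) if all coordinates are at most $0$, and \emph{$\epsilon$-BIC} if all are at most $\epsilon$. It is \emph{individually rational} (IR) if $U_M(t,t)\ge0$ for all $t$, and \emph{ex-post IR} if a truthful bidder has non-negative utility in every run.

\paragraph{Goal of the Designer.} The objective $\obj(\vec s,x)$ takes values in $[0,B]$, where $B=\poly(k)$ is a positive integer. We write $\obj(M)=\E_{\vec s\sim\D}[\obj(\vec s,A(\vec s))]$, and $\OPT$ for the optimum of $\obj(M)$ over feasible, BIC, IR mechanisms.

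\paragraph{Formal Problem Statements.} Let $\V$ be a class of types and $\V^\times$ its linear span.

\smallskip
\textbf{BMeD$(\F,\V,\obj)$:} Given $T_i\subseteq\V$ and $\D_i$ for each bidder, output a program that implements a feasible, BIC, IR mechanism attaining $\OPT$.

\smallskip
\textbf{GOOP$(\F,\V,\obj)$:} Given $\vec g\in\V^k$, $w\ge0$ and $f\in\V^\times$, optimize $w\,\obj(\vec g,x)+f(x)$ over $x\in\F$.

\smallskip\noindent
For minimization, with $\alpha\ge1\ge\beta>0$, a possibly random $X\in\F$ is an \emph{$(\alpha,\beta)$-approximation} to GOOP if
\begin{equation}\label{eq:goop}
\beta w\,\obj(\vec g,X)+f(X)\;\le\;\alpha\bigl(w\,\obj(\vec g,x)+f(x)\bigr)\qquad\text{for all }x\in\F.
\end{equation}
For maximization, $0<\alpha\le1\le\beta$ and the inequality is reversed.

\paragraph{Input Size.} The integer $b$ bounds every $|T_i|$ and the bit complexity of the probabilities, the values $t(x)$, the objective values and $\beta$. There are thus at most $kb^2$ lies. We write $\mathrm{rt}_G(n)$ for the time that an algorithm $G$ needs to sample its output on inputs of length $n$. As usual, we may draw exactly from explicit rational distributions.

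\section{BMeD and Approximation}\label{sec:main}

This section presents the mechanism behind the following theorem. It contains Theorem~4 of~\cite{DW} and its maximization counterpart.

\begin{theorem}\label{thm:main}
Let $G$ be an $(\alpha,\beta)$-approximation algorithm for {\rm GOOP}$(\F,\V,\obj)$. Given an instance of {\rm BMeD}$(\F,\V,\obj)$ and $\epsilon\in(0,1]$, one can construct a feasible, ex-post IR, $\epsilon$-BIC mechanism $M$ with
\[
\obj(M)\le\tfrac{\alpha}{\beta}\OPT+\epsilon\quad\text{(minimization)},\qquad
\obj(M)\ge\tfrac{\alpha}{\beta}\OPT-\epsilon\quad\text{(maximization)}.
\]
Constructing and running $M$ takes $O(k^2b^5B/\epsilon^3)$ calls to $G$ and time $\poly(b,k,1/\epsilon,\mathrm{rt}_G(\poly(b,k,1/\epsilon)))$.
\end{theorem}

\begin{remark}
The construction in~\cite{DW} may fail with exponentially small probability. Ours never fails, because its sampling takes place inside the mechanism. Appendix~\ref{app:ext} shows how to do the sampling in advance instead. It also treats the non-linear and price-dependent objectives mentioned in~\cite[Remark~2]{DW}.
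\end{remark}

Define the \emph{excess} of a mechanism as $e(M)=\obj(M)-\frac{\alpha}{\beta}\OPT$ for minimization, and as the negative of this for maximization. In both cases $e(M)\le B$ for every feasible mechanism, and our goal is $e(M)\le\epsilon$. Decreasing $\epsilon$ if necessary, assume that $1/\epsilon$ is an integer, and set
\[
K=4kb^4,\qquad W=K/\epsilon,\qquad L=2WB/\epsilon,\qquad N=2L/\epsilon.
\]
These are chosen so that
\begin{equation}\label{eq:params}
L+2b\le\epsilon N\qquad\text{and}\qquad L^2=WBN.
\end{equation}

\subsection{Satisfying the Incentive Constraints on Average}

Regard the lies as the arcs of a directed graph on the types, and let $\lambda\ge0$ be a vector of weights on these arcs. Figure~\ref{fig:one} defines a mechanism $M_\lambda$ that calls $G$ once. Its first two steps do not look at the reports, and break ties by a fixed rule.

\begin{figure}[ht]
\centering
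\fbox{\begin{minipage}{0.95\textwidth}
$M_\lambda$, on reported profile $\vec s$:
\begin{enumerate}
\item Start with $\nu=\lambda$. While the arcs with $\nu>0$ contain a directed cycle, subtract the smallest weight on that cycle from each of its arcs. Put $\mu=\lambda-\nu$.
\item Number the types of each bidder $0,1,2,\dots$ so that every arc with $\nu>0$ leads to a smaller number. The \emph{bonus} $u(t)$ is twice the number of $t$.
\item Obtain an outcome $x$ by calling $G$ with
\[
\vec g=\vec s,\qquad w=\frac{W}{\beta}\Pr[\vec s],\qquad
f=f_{\vec s}:=\sum_{i}\Pr[\vec s_{-i}]\sum_{t\in T_i\setminus\{s_i\}}\mu_{t,s_i}\,(t-s_i).
\]
For a maximization objective, pass $-f_{\vec s}$ instead of $f_{\vec s}$.
\item Choose $x$, and charge each bidder $i$ the price $s_i(x)-u(s_i)$.
\end{enumerate}
\end{minipage}}
\caption{The mechanism for a fixed weighting of the lies.}\label{fig:one}
\end{figure}

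\begin{proposition}\label{prop:one}
For every $\lambda\ge0$, the mechanism $M_\lambda$ is feasible and ex-post IR, and
\[
\lambda\cdot r(M_\lambda)+W\,e(M_\lambda)\le0.
\]
Moreover, the utility of a type in any run in which it lies is within $2b$ of its utility in any run in which it is truthful.
\end{proposition}

\subsection{Finding and Implementing the Weights}

Fix any $x_0\in\F$, for instance an output of $G$. Let $M_\bot$ be the mechanism that ignores the reports, chooses $x_0$ and pays every bidder $1$. It is feasible and ex-post IR.

A \emph{state} is a real vector $R$ with one counter for each lie, and $R^+$ is its coordinatewise positive part. The state is \emph{frozen} if some counter exceeds $L$. Let
\[
M[R]=\begin{cases}M_\bot&\text{if $R$ is frozen,}\\ M_{2R^+}&\text{otherwise.}\end{cases}
\]
Figure~\ref{fig:two} defines the final mechanism. All its random choices are fresh, including those inside $G$.

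\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
$M$, on a reported profile:
\begin{enumerate}
\item Set $R=0$ and draw $n$ uniformly from $\{0,\dots,N-1\}$.
\item Perform the following \emph{step} $n$ times.
\begin{itemize}
\item Draw $\vec s\sim\D$. For each bidder $i$ and each $t\in T_i$, simulate $M[R]$ on $(t,\vec s_{-i})$, and call this \emph{run $t$}.
\item For each lie $(t,t')$, let $z_{t,t'}$ be the utility of type $t$ in run $t'$ minus its utility in run $t$. Replace $R$ by $R+z$.
\end{itemize}
\item Run $M[R]$ on the reported profile.
\end{enumerate}
\end{minipage}}
\caption{The mechanism of Theorem~\ref{thm:main}.}\label{fig:two}
\end{figure}

\begin{proposition}\label{prop:two}
The mechanism $M$ is $\epsilon$-BIC, and $e(M)\le\epsilon$.
\end{proposition}

Appendix~\ref{app:main} proves both propositions and checks the running time, which gives Theorem~\ref{thm:main}.

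\section{Makespan and Fairness}\label{sec:sched}

An outcome is now an assignment $x\in\{0,1\}^{km}$. For makespan each job goes to exactly one machine, and for fairness to at most one. Machine $i$ has load $\sum_jp_{ij}x_{ij}$, where $p_{ij}\in[0,1]$. Its value is minus its load, or plus its load if the jobs are goods. Let $\Mak(x)$ and $\Fair(x)$ be the largest and the smallest load. A linear combination of types has the form $C(x)=\sum_{i,j}c_{ij}x_{ij}$ with coefficients of either sign. So GOOP asks us to minimize $w\,\Mak+C$ or to maximize $w\,\Fair+C$.

\begin{theorem}[\cite{DW}]\label{thm:algs}
In polynomial time, {\rm GOOP} has a $(1,\frac12)$-approximation for makespan, and both a $(1,m-k+1)$-approximation (for $m\ge k$) and a $(\frac12,\tilde O(\sqrt k))$-approximation for fairness.
\end{theorem}

This theorem concerns algorithms only and plays no part in the proof of Theorem~\ref{thm:main}. We prove it in Appendix~\ref{app:sched} for completeness. There we follow the ideas of~\cite{DW} and claim no simplification. Dividing all loads by $m$ and applying Theorem~\ref{thm:main} with $B=1$ and accuracy $\epsilon/m$ gives the scheduling mechanisms.

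\begin{theorem}[\cite{DW}]\label{thm:sched}
For every $\epsilon\in(0,1]$ there are feasible, ex-post IR, $\epsilon$-BIC mechanisms, constructed and run in time $\poly(b,k,m,1/\epsilon)$, with expected makespan at most $2\,\OPT+\epsilon$ and, for $m\ge k$, with expected fairness at least $\OPT/\min\{m-k+1,\tilde O(\sqrt k)\}-\epsilon$, respectively.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:one}}\label{app:one}

Feasibility is inherited from $G$. A truthful bidder of type $t$ has utility exactly $u(t)\ge0$, so $M_\lambda$ is ex-post IR. If the bidder reports $t'$ instead and the outcome is $x$, the gain over truthful reporting is
\[
t(x)-t'(x)+u(t')-u(t).
\]
This is at most $2b$ in absolute value, since $0\le u\le2b-2$. When $\nu_{t,t'}>0$ it is non-positive, since then $u(t')\le u(t)-2$. Hence
\begin{equation}\label{eq:nu}
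\nu\cdot r(M_\lambda)\le0.
\end{equation}

Now let $M'$ be any feasible mechanism, with allocation rule $A$. The price for reporting $t'$ does not depend on the true type, so for $t,t'\in T_i$,
\[
r_{t,t'}(M')=\E_{\vec s_{-i}}\bigl[(t-t')(A(t',\vec s_{-i}))\bigr]+U_{M'}(t',t')-U_{M'}(t,t).
\]
The last two terms cancel around any cycle, and $\mu$ is a non-negative combination of cycles. Multiplying by $\mu_{t,t'}$ and summing over all lies therefore gives
\begin{equation}\label{eq:cycle}
\mu\cdot r(M')=\sum_{\vec s}f_{\vec s}(A(\vec s)).
\end{equation}

Let $M^*$ be any feasible BIC mechanism, and suppose that we are minimizing. On each profile $\vec s$, apply~\eqref{eq:goop} with $x$ drawn from the outcome of $M^*$ on $\vec s$. Sum over $\vec s$ and use~\eqref{eq:cycle} on both sides:
\[
W\obj(M_\lambda)+\mu\cdot r(M_\lambda)\;\le\;\alpha\Bigl(\frac W\beta\obj(M^*)+\mu\cdot r(M^*)\Bigr)\;\le\;W\frac\alpha\beta\obj(M^*).
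\]
The second inequality holds because $\mu\ge0$ and $r(M^*)\le0$. If we are maximizing, negating the guarantee of $G$ on $-f_{\vec s}$ gives the same display with $-\obj$ in place of $\obj$. In either case, optimizing over $M^*$ yields $\mu\cdot r(M_\lambda)+We(M_\lambda)\le0$. Adding~\eqref{eq:nu} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:two} and Theorem~\ref{thm:main}}\label{app:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $R_0=0,R_1,\dots,R_N$ be the states produced by $N$ steps, and write $M_n=M[R_n]$ and $z_n=R_{n+1}-R_n$. By the definition of a step,
\begin{equation}\label{eq:unbiased}
\E[z_n\mid R_n]=r(M_n).
\end{equation}
By Proposition~\ref{prop:one}, each coordinate of $z_n$ has absolute value at most $2b$, so $\|z_n\|^2\le K$. If $R_n$ is frozen then $z_n=0$, because $M_\bot$ ignores the reports. A frozen state thus never changes. Finally, the simulation is independent of the real reports, so
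\begin{equation}\label{eq:average}
r(M)=\frac1N\sum_{n<N}\E[r(M_n)],\qquad e(M)=\frac1N\sum_{n<N}\E[e(M_n)].
\end{equation}

\emph{Truthfulness.} By~\eqref{eq:unbiased} and~\eqref{eq:average}, $r(M)=\E[R_N]/N$. A counter moves only when it is at most $L$, so it never exceeds $L+2b\le\epsilon N$. Hence $M$ is $\epsilon$-BIC.

\emph{Objective.} Let $\Phi_n=\|R_n^+\|^2$. Since $(a+z)^+\le|a^++z|$ for all reals $a$ and $z$,
\[
\Phi_{n+1}\le\Phi_n+2R_n^+\cdot z_n+K.
\]
If $R_n$ is not frozen, then~\eqref{eq:unbiased} and Proposition~\ref{prop:one} with $\lambda=2R_n^+$ give
\[
\E[\Phi_{n+1}-\Phi_n\mid R_n]+We(M_n)\le K.
\]
If $R_n$ is frozen, the left side equals $We(M_\bot)\le WB$. Let $q$ be the probability that $R_N$ is frozen. Each $R_n$ is frozen with probability at most $q$, so taking expectations and summing over $n<N$ gives
\[
\E[\Phi_N]+WN\,e(M)\le KN+qWBN.
\]
A frozen state has a counter above $L$, so $\E[\Phi_N]\ge qL^2=qWBN$ by~\eqref{eq:params}. Therefore $e(M)\le K/W=\epsilon$.
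\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism $M$ always ends by running a feasible, ex-post IR mechanism, and Proposition~\ref{prop:two} gives the other guarantees. Constructing $M$ only requires storing the instance and $x_0$. A run makes at most $kb$ calls to $G$ in each of fewer than $N=16kb^4B/\epsilon^3$ steps, and one call at the end.

Each counter is a signed sum of $O(N)$ bonuses and $b$-bit values, so the counters have a common denominator of polynomial length. Removing a cycle keeps this denominator, increases no weight and deletes an arc, so Step~1 of Figure~\ref{fig:one} ends within $kb^2$ rounds. Thus all inputs to $G$ have polynomial length, and all other work takes polynomial time.
\end{proof}

\subsection{Extensions}\label{app:ext}

None of the following is needed for Theorem~\ref{thm:main}.

\paragraph{Sampling in Advance.} Perform the first two steps of Figure~\ref{fig:two} independently $h$ times, and publish the resulting states. The new mechanism runs $M[R]$ for a uniformly random published $R$, and so calls $G$ at most once. Its regrets and objective are averages of $h$ independent terms, in $[-2b,2b]$ and $[0,B]$ respectively, whose means are those of $M$. By Hoeffding's inequality it is $2\epsilon$-BIC with excess at most $2\epsilon$, except with probability $(kb^2+1)\exp(-h\epsilon^2/(8(b+B)^2))$.

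\paragraph{Non-linear Objectives.} Suppose that $\obj$ is convex in the distribution of the outcome (concave, for maximization), and that $G$ satisfies~\eqref{eq:goop} against all such distributions. By Jensen's inequality, the second equality in~\eqref{eq:average} becomes ``$\le$'', which is the direction that the proof uses.

\paragraph{Dependence on Prices.} No formal model for this case is given in~\cite{DW}, so we use one patterned on~\cite{DDW}. Each profile has a set of feasible pairs $(x,P)$ of an outcome and prices, all ex-post IR, and $\obj\in[0,B]$ may depend on $P$. Prices have at most $b$ bits and absolute value at most $b-1$. Some known pair, such as selling and charging nothing, is feasible for every profile, and it serves as $M_\bot$. The algorithm $G$ optimizes over feasible pairs and accepts a linear term in the prices. Let $M_\lambda$ return the pair found by $G$ in Step~3 for
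\[
f_{\vec s}(x,P)=\sum_i\Pr[\vec s_{-i}]\sum_{t\in T_i\setminus\{s_i\}}\Bigl(\lambda_{t,s_i}\bigl(t(x)-P_i\bigr)-\lambda_{s_i,t}\bigl(s_i(x)-P_i\bigr)\Bigr).
\]
Then~\eqref{eq:cycle} holds with $\mu=\lambda$ by the definition of $r$, and gains from lying are again bounded by $2b$. The rest of the proof is unchanged, with $\nu=0$.

\section{Omitted Proofs from Section~\ref{sec:sched}}\label{app:sched}

We prove the three parts of Theorem~\ref{thm:algs}. In each, $x^*$ is an optimal solution of the GOOP instance.

\paragraph{Makespan.} We use the rounding theorem of Shmoys and Tardos~\cite{ST}. Suppose that a fractional assignment $x$ of all jobs has loads at most $T$, and that $x_{ij}=0$ whenever $p_{ij}>\tau$. Then an integral assignment $y$ with $\Mak(y)\le T+\tau$ and $C(y)\le C(x)$ can be found in polynomial time. Negative costs are allowed, since adding a constant to all $c_{ij}$ shifts the cost of every assignment equally.

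For each $\tau\in\{p_{ij}\}$, minimize $wT+C(x)$ by linear programming over such pairs $(x,T)$ with $T\ge\tau$. Round the best pair found. The pair $(x^*,\Mak(x^*))$ is feasible when $\tau$ is the largest time that $x^*$ uses. Hence
\[
\tfrac12w\,\Mak(y)+C(y)\le wT+C(x)\le w\,\Mak(x^*)+C(x^*).\tag*{\qed}
\]

\paragraph{Fairness, Factor $m-k+1$.} The algorithm adapts that of~\cite{BD}. Write $F^*=\Fair(x^*)$. Let $v$ be the assignment maximizing $C$, which earns $c_j=\max\{0,c_{1j},\dots,c_{kj}\}$ from job $j$. For each $\tau\in\{p_{ij}\}$, maximize $C$ over the assignments, if any, that give every machine a job with $p_{ij}\ge\tau$. This is a maximum-weight matching of all machines with weights $c_{ij}-c_j$, where unmatched jobs are placed as in $v$. Among these assignments and $v$, output one that maximizes $(m-k+1)w\,\Fair+C$.

If $F^*=0$, then $v$ is optimal. Otherwise $x^*$ gives every machine between $1$ and $m-k+1$ jobs, so it is feasible for some $\tau\ge F^*/(m-k+1)$. The assignment found for that $\tau$ has fairness at least $\tau$ and $C$-value at least $C(x^*)$.\qed

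\paragraph{Fairness, Factor $\tilde O(\sqrt k)$.} Fix $T>0$, and call job $j$ \emph{big} for machine $i$ if $p_{ij}\ge T/(\sqrt k\log^3k)$. A \emph{configuration} for $i$ is a single big job, or a set of non-big jobs of total time at least $T$. The configuration LP asks for a distribution over configurations for each machine, such that the marginals $x_{ij}$ satisfy $\sum_ix_{ij}\le1$ for every job.

We use the rounding procedure of Asadpour and Saberi~\cite{AS}, in the form recalled in~\cite[Appendix~B]{DW}. Given a solution whose big pairs with $x_{ij}>0$ form a forest, it returns in polynomial time a random assignment $y$ with $\E[y_{ij}]\le x_{ij}$ and $\E[\Fair(y)]\ge T/\gamma$, where $\gamma=O(\sqrt k\log^3k)$. (If $k$ is below a constant, first add machines that each have a private big job.) Every basic solution has the forest property, since weight could be shifted in either direction around a cycle of big pairs.

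Let $\bar C(x)=\sum_{i,j}\max\{-c_{ij},0\}x_{ij}$, so that $C\ge-\bar C$ and $C(x^*)\le C(v)-\bar C(x^*)$. Try every $T=2^ap_{ij}>0$ with $a$ an integer in $[-1,\log_2m]$. Round the times down to multiples of $T/m$, cap them at $T$, and find a basic solution of the configuration LP that minimizes $\bar C$. This takes polynomial time by~\cite{GLS}, because separation for the dual is a knapsack problem with integer sizes at most $m$. Call the optimal value $\bar C_T$. Also allow $T=0$, with the empty assignment and $\bar C_0=0$. Among the feasible $T$, choose one maximizing $4wT-\bar C_T$, and round its solution to $y$.

Some candidate $T$ lies in $[F^*/4,F^*/2]$. If it is positive, each bundle of $x^*$ still has total time at least $T$ after rounding and so contains a configuration. Thus $\bar C_T\le\bar C(x^*)$ for this candidate, and in expectation
\[
4\gamma w\,\Fair(y)+C(y)\;\ge\;wF^*-\bar C(x^*)\;\ge\;wF^*+C(x^*)-C(v).
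\]
Returning $y$ or $v$ with equal probability is therefore a $(\frac12,4\gamma)$-approximation.\qed

\end{document}
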